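\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title[Holonomy limits and the maximum principle]{Holonomy limits of complex projective structures via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

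\begin{document}

\begin{abstract}
We give short proofs of two theorems of Cao and Tan on the Morgan--Shalen limits of holonomies of complex projective structures on a fixed compact Riemann surface. The first says that a quadratic differential with a multiple zero is the direction of a continuum of limits, and the second says that no limit is abelian. Both follow from the maximum principle and one elementary estimate away from the zeros. The proof of the first also applies when there is a horizontal saddle connection. Hence a direction has a unique limit exactly when its zeros are simple and it has no horizontal saddle connection, which corrects the uniqueness criterion stated in earlier work.
\end{abstract}

\maketitle
\tableofcontents


\section{Introduction}\label{sec:introduction}

The complex projective structures on a compact Riemann surface are parametrized by its holomorphic quadratic differentials. As the differential tends to infinity, the holonomy degenerates to an action on a real tree. Dumas \cite{Dum17} related this tree to the horizontal foliation of the limiting direction. He left open whether one direction can give several limits, and whether a limit can be abelian. Cao and Tan \cite{CT26} recently settled both questions. The purpose of this paper is to prove their two theorems by simpler means.


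\subsection{Main results}

Fix a compact connected Riemann surface $X$ of genus $g\ge2$, and put $\Gamma=\pi_1(X)$. Let $Q(X)$ be the space of holomorphic quadratic differentials on $X$, with norm $\|\varphi\|=\int_X|\varphi|$. The projective structure with Schwarzian $\varphi$ has a holonomy character $\Hol_X(\varphi)$ in the $\SL_2(\C)$ character variety of $\Gamma$. We write $\ell_\varphi(\gamma)$ for the translation length in hyperbolic three-space of the holonomy of $\gamma\in\Gamma$. For $q\ne0$, we denote by $T_q$ the real tree dual to the horizontal foliation of $q$, metrized by $|\operatorname{Im}\sqrt q|$, and by $\ell_{T_q}$ its translation length function.

\begin{definition}\label{def:fiber}
Let $q\in Q(X)$ be nonzero. The \emph{fiber} $\mathcal L_X(q/\|q\|)$ is the set of Morgan--Shalen boundary points $[\ell]$ that are limits of sequences $\Hol_X(\varphi_j)$ with $\|\varphi_j\|\to\infty$ and $\varphi_j/\|\varphi_j\|\to q/\|q\|$. We call $q$ \emph{generic} if its zeros are simple and it has no horizontal saddle connection, not even one from a zero to itself.
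\end{definition}

In the case of a multiple zero, our first theorem is \cite[Theorem~1.2]{CT26}.

\begin{theorem}\label{thm:nonunique}
Suppose that $q\in Q(X)\setminus\{0\}$ has a multiple zero or a horizontal saddle connection. Then one can choose $\gamma,\delta\in\Gamma$ and $H,h>0$ with the following property. For each $\lambda\in[0,\sqrt2H]$ there are sequences $t_j\to\infty$ and $\varphi_j\in Q(X)$ such that $\varphi_j/t_j^2\to q$ and $\ell_{\varphi_j}/t_j$ converges pointwise on $\Gamma$ to a function $\ell$ satisfying
\[
\ell(\gamma)=\lambda,\quad \ell(\delta)=\sqrt2h.
\]
In particular, the ratio $\ell(\gamma)/\ell(\delta)$ takes every value in $[0,H/h]$ on $\mathcal L_X(q/\|q\|)$.
\end{theorem}

The remaining directions have a single limit, so we obtain the size of every fiber.

\begin{corollary}\label{cor:dichotomy}
If $q$ is generic, then $\mathcal L_X(q/\|q\|)=\{[\ell_{T_q}]\}$. For every other nonzero $q$, this fiber has cardinality $2^{\aleph_0}$.
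\end{corollary}

This differs from \cite[Theorem~B]{Dum17}, and from \cite[Corollary~1.3]{CT26}, which relies on it. Those statements assert uniqueness whenever the zeros are simple. Any differential with simple zeros acquires a horizontal saddle connection after multiplication by a suitable $e^{i\theta}$, so Theorem~\ref{thm:nonunique} shows that they need the additional hypothesis that there is no such connection. Remark~\ref{rem:saddle} explains the discrepancy. The proofs below use no result of either paper.

The first assertion of our second theorem is \cite[Theorem~1.5]{CT26}. Recall that a length function is \emph{abelian} if it equals $|c|$ for a homomorphism $c:\Gamma\to\R$. Let $S$ be a standard set of $2g$ generators of $\Gamma$.

\begin{theorem}\label{thm:exclusion}
No point of the Morgan--Shalen boundary in the closure of $\Hol_X(Q(X))$ is the class of a nonzero abelian length function. Moreover, there is a constant $C$ such that
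\begin{equation}\label{eq:length-inequality}
2\ell_\varphi(\gamma)\le\max_{s,s'\in S}\ell_\varphi(\gamma s\gamma^{-1}s')+C\bigl(1+\|\varphi\|^{1/2}\bigr)
\end{equation}
for all $\varphi\in Q(X)$ and all $\gamma\in\Gamma$.
\end{theorem}


\subsection{Related work}

The study of these limits in the compactification of Morgan--Shalen \cite{MS84} was proposed by Gallo--Kapovich--Marden \cite[Section~12.4]{GKM00}. The length asymptotics in Proposition~\ref{prop:asymptotics} are essentially due to Dumas \cite{Dum17}, who derived them from Epstein surfaces. We prove them directly, using limits of normalized logarithms of solutions. Such limits are a familiar tool in WKB theory; see, for example, Eremenko--Gabrielov--Shapiro \cite{EGS08}. Folding of dual trees was studied with harmonic maps in \cite{DDW00}. For general sequences of representations, Ott--Swoboda--Wentworth--Wolf pointed out that saddle connections between simple zeros leave room for folding, and they gave a criterion that rules it out \cite[Section~1.2]{OSWW24}.

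The only earlier proofs of the two theorems that we know are those of Cao--Tan. For nonuniqueness, they construct a closed geodesic with a prescribed turn at a zero of maximal order. They then combine the spectral theory of polynomial potentials with uniform estimates for connection matrices, match these estimates along the geodesic, and rotate $q$ to handle horizontal edges \cite[Section~4]{CT26}. We keep their plan of prescribing the trace of one element while a second element fixes the scale. However, we never solve or approximate the equation near a zero. If a trace omits the prescribed values near $q$, then the corresponding length in the dual tree is pluriharmonic in the differential. The maximum principle shows that this cannot hold for all of four elements $\alpha,\beta,\alpha\beta,\alpha\beta^{-1}$. The principle that zeros accumulate where a limiting logarithm fails to be harmonic goes back to Yang--Lee \cite{YL52}; see Sokal \cite[Section~3]{Sok04}. Deroin--Dujardin \cite{DD12} use it for traces in holomorphic families of representations.

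For abelian limits, we follow the strategy of \cite[Section~3]{CT26}: such a limit would force an almost invariant line of solutions, which the negativity of $K_X^{-1/2}$ forbids. The correction of multipliers by a harmonic form also comes from there, and Cao--Tan trace it to \cite[Proposition~6.9]{OSWW24}. We simplify both halves of the argument. Comparing maxima on two concentric disks replaces the patching of sections and the uniform Dolbeault estimate. Expanding one trace replaces the analysis of commutators and the selection of a common eigenline along subsequences.

Section~\ref{sec:preliminaries} contains the estimates for the scalar equation and lists the standard facts about trees that we assume. Theorem~\ref{thm:exclusion} is proved in Section~\ref{sec:exclusion}, and Theorem~\ref{thm:nonunique} in Section~\ref{sec:nonuniqueness}. These two sections are independent. We do not treat the separate realization criterion of \cite[Section~5]{CT26}.


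\section{The scalar equation and dual trees}\label{sec:preliminaries}

Write $X=\D/\Gamma$, where $\D$ is the unit disk, and put $\D_r=\{|z|\le r\}$ for $0<r<1$. We measure Schwarzians from the Fuchsian structure and fix a lift of $\Gamma$ to $\SU(1,1)$. Other choices translate $\varphi$ by a fixed differential and change the signs of some traces, which affects none of our statements.


\subsection{Holonomy and exponential bounds}

We identify $\varphi\in Q(X)$ with its coefficient on $\D$ and consider the equation
\begin{equation}\label{eq:scalar}
y''+\tfrac12\varphi y=0.
\end{equation}
The lift of $\Gamma$ specifies a square root of each derivative $\gamma'$. The formula $y|\gamma=(\gamma')^{-1/2}\,y\circ\gamma$ defines a right action on solutions that preserves Wronskians. Let $Y$ be the column of two solutions with $Y(0)=(1,0)^T$ and $Y'(0)=(0,1)^T$. The holonomy $\rho_\varphi:\Gamma\to\SL_2(\C)$ is given by
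\[
Y|\gamma=\rho_\varphi(\gamma)Y,
\]
and it depends holomorphically on $\varphi$. Matrix norms are operator norms.

\begin{lemma}\label{lem:growth}
Let $t\ge1$ and $\|\varphi\|\le Mt^2$. For every nonzero solution $y$ of \eqref{eq:scalar}, the function
\begin{equation}\label{eq:logarithm}
t^{-1}\log\bigl(|y|^2+|y'/t|^2\bigr)
\end{equation}
is $C$-Lipschitz on $\D_r$, and $|Y|+|Y'|\le e^{Ct}$ on $\D_r$, where $C=C(M,r)$. Also $\|\rho_\varphi(\gamma)\|\le e^{Ct}$ with $C=C(M,\gamma)$.
\end{lemma}

\begin{proof}
Since $Q(X)$ has finite dimension, $|\varphi|\le Ct^2$ on $\D_r$. The nowhere vanishing vector $Z=(y,y'/t)^T$ therefore satisfies $|Z'|\le Ct|Z|$. This gives the Lipschitz bound, and hence the bound on $Y$ and $Y'$. The columns of $\rho_\varphi(\gamma)$ are $(Y|\gamma)(0)$ and $(Y|\gamma)'(0)$, so the last bound follows.
\end{proof}

The eigenvalues of $\rho_\varphi(\gamma)$ have moduli $e^{\pm\ell_\varphi(\gamma)/2}$. Thus
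\begin{equation}\label{eq:trace-length}
e^{\ell_\varphi(\gamma)/2}\le\|\rho_\varphi(\gamma)\|,\quad
\bigl|\,|\tr\rho_\varphi(\gamma)|-e^{\ell_\varphi(\gamma)/2}\bigr|\le1.
\end{equation}
Convergence to the Morgan--Shalen boundary is projective convergence of the functions $\gamma\mapsto\log(|\tr\rho(\gamma)|+2)$ along a divergent sequence of characters \cite{MS84}. By \eqref{eq:trace-length}, if $t_j\to\infty$ and $\ell_{\varphi_j}/t_j\to\ell\ne0$ pointwise, then $\Hol_X(\varphi_j)\to[\ell]$.


\subsection{Dual trees}

For $q\ne0$, it is convenient to work with the tree $T_{2q}$ and to write
\[
L_q=\ell_{T_{2q}}=\sqrt2\,\ell_{T_q}.
\]
Accordingly, a \emph{natural coordinate} $\zeta=\xi+i\eta$ will satisfy $d\zeta^2=2q$. A \emph{rectangle} is a set without zeros of $q$ that a natural coordinate identifies with a product of two compact intervals. We use four standard facts. For the construction and basic properties of dual trees, see \cite[Chapter~11]{Kap01}.

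\begin{enumerate}
\item[(T1)] The points of $T_{2q}$ are the horizontal leaves in $\D$, where trajectories that meet at a zero belong to the same leaf. Vertical segments in rectangles project isometrically to $T_{2q}$. The directions at a point correspond to the complementary components of its leaf. There are $n+2$ of them if the leaf contains $n\le\infty$ zeros, counted with multiplicity.
\item[(T2)] For each $\gamma\in\Gamma$, the function $q\mapsto L_q(\gamma)$ is continuous. It is the intersection number of $\gamma$ with the horizontal foliation of $2q$; see \cite{HM79,Bon86}.
\item[(T3)] The action on $T_{2q}$ is minimal and irreducible. Hence every compact segment lies in the axis of an element of positive translation length \cite[Lemma~4.3]{Pau89}.
\item[(T4)] Let $\alpha,\beta$ be isometries of a real tree with positive translation lengths, and put $\Delta_\pm=\ell(\alpha\beta^{\pm1})-\ell(\alpha)-\ell(\beta)$. If their axes are disjoint, then $\Delta_+=\Delta_->0$. If the axes meet in exactly one point, then $\Delta_+=\Delta_-=0$. Otherwise one of $\Delta_\pm$ is zero and the other is negative \cite[Section~1]{CM87}, \cite[Section~1]{Pau89}.
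\end{enumerate}

By (T1), $q$ is generic exactly when every point of $T_{2q}$ has at most three directions. In that case every geodesic of $T_{2q}$ is locally the projection of a vertical segment in a rectangle, since any two sectors at a simple zero share a boundary ray.

Generic differentials are dense in $Q(X)$. Indeed, those with simple zeros are dense by Bertini's theorem. Each such $q$ has only countably many saddle connections, so $e^{i\theta}q$ is generic for all but countably many $\theta$.


\subsection{Length asymptotics}

Throughout this subsection, $t_j\to\infty$ and $\varphi_j/t_j^2\to q\ne0$. Given nonzero solutions $y_j$ of the equations for $\varphi_j$, let $u_j$ be the corresponding functions \eqref{eq:logarithm}. We scale $y_j$ so that $u_j(0)=0$. By Lemma~\ref{lem:growth}, a subsequence of $u_j$ converges locally uniformly on $\D$. The next lemma is the only WKB estimate that we need.

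\begin{lemma}\label{lem:convex}
On each rectangle, any such limit $u$ has the form $|\eta-\eta_0|+c$ for some constants $\eta_0$ and $c$.
\end{lemma}

\begin{proof}
We omit the index $j$; all error terms are uniform on the rectangle. Put $\omega=d\zeta/dz$ and
\[
w_\pm=\frac{y'}t\pm\frac{i\omega y}2,\quad N=|w_+|^2+|w_-|^2,\quad m=\frac{|w_-|^2-|w_+|^2}N.
\]
Then $N=2|y'/t|^2+|\omega y|^2/2$, so $t^{-1}\log N\to u$ uniformly. Since $\varphi/2=t^2\omega^2/4+o(t^2)$, equation \eqref{eq:scalar} gives
\[
\frac{dw_\pm}{d\zeta}=\pm\frac{it}2w_\pm+o(t)\sqrt N.
\]
Hence $\partial_\xi|w_\pm|^2=o(t)N$ and $\partial_\eta|w_\pm|^2=\mp t|w_\pm|^2+o(t)N$. It follows that
\begin{gather}
\partial_\xi(t^{-1}\log N)=o(1),\quad \partial_\eta(t^{-1}\log N)=m+o(1),\label{eq:gradient}\\
\partial_\eta m=t\bigl(1-m^2+o(1)\bigr).\label{eq:riccati}
\end{gather}
In particular, $u$ does not depend on $\xi$.

Fix a vertical side of the rectangle, parametrized by $\eta\in I$, and let $0<\varepsilon<1$. For large $j$, \eqref{eq:riccati} gives $\partial_\eta m\ge\varepsilon t/2$ wherever $|m|\le1-\varepsilon$. So $m$ passes through $[-1+\varepsilon,1-\varepsilon]$ at most once, and it does so upward, in time at most $4/(\varepsilon t)$. As $|m|\le1$, there is $\eta_j\in I$ such that $|m-\sgn(\eta-\eta_j)|\le\varepsilon$ outside an interval of that length. By \eqref{eq:gradient}, the function $t^{-1}\log N$ is within $\varepsilon|I|+o(1)$ of a function $|\eta-\eta_j|+c_j$ on this side. Functions of this form are closed under uniform limits. Now let $j\to\infty$ and then $\varepsilon\to0$.
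\end{proof}

\begin{proposition}\label{prop:asymptotics}
Suppose that $t_j\to\infty$ and $\varphi_j/t_j^2\to q\ne0$.
\begin{enumerate}
\item[(i)] If $q$ is generic, then $\ell_{\varphi_j}(\gamma)/t_j\to L_q(\gamma)$ for every $\gamma\in\Gamma$.
\item[(ii)] For any $q$, there are $\delta\in\Gamma$ and $h>0$, depending only on $q$, such that $\ell_{\varphi_j}(\delta)/t_j\to\sqrt2h$.
\item[(iii)] Along a subsequence, $\ell_{\varphi_j}/t_j$ converges pointwise to a nonzero function $\ell$, and $\Hol_X(\varphi_j)\to[\ell]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\gamma\in\Gamma$. The sequence $\ell_{\varphi_j}(\gamma)/t_j$ is bounded, by Lemma~\ref{lem:growth} and \eqref{eq:trace-length}. Let $\kappa\ge0$ be any of its subsequential limits. Choose nonzero solutions with $y_j|\gamma=\mu_jy_j$ and $2\log|\mu_j|=\ell_{\varphi_j}(\gamma)$. With $k=(\gamma')^{-1/2}$ and $Z_j=(y_j,y_j'/t_j)^T$, we have
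\[
\mu_jZ_j=\begin{pmatrix}k&0\\k'/t_j&1/k\end{pmatrix}Z_j\circ\gamma.
\]
At each point, this matrix and its inverse are bounded independently of $j$. Passing to a further subsequence, we obtain a limit $u$ of the functions $u_j$ with
\begin{equation}\label{eq:equivariance}
u\circ\gamma=u+\kappa.
\end{equation}

(i) By Lemma~\ref{lem:convex} and continuity, $u$ is constant on horizontal leaves, so it descends to $T_{2q}$. If $\gamma$ fixes a point of the tree, then $\kappa=0=L_q(\gamma)$. Otherwise, consider the restriction of $u$ to the axis of $\gamma$. As $q$ is generic, the axis is locally the projection of a vertical segment in a rectangle. By Lemma~\ref{lem:convex}, the restriction is convex with slopes $\pm1$. Its slope is monotone, and periodic by \eqref{eq:equivariance}, hence constant. Therefore $\kappa=L_q(\gamma)$.

(ii) Take a vertical ray in $X$ that meets no zero. It accumulates at some regular point, so it crosses a small rectangle around that point twice in the same direction. Follow the ray from the end of the first crossing to the start of the second, and return by a straight segment in the rectangle. This gives a closed curve that avoids the zeros and along which $\eta$ is locally strictly monotone. Let $\sqrt2h>0$ be the integral of $|d\eta|$ over it. Its complete lift to $\D$, parametrized by $|d\eta|$, is shifted by $\sqrt2h$ under an element $\delta\in\Gamma$. Take $\gamma=\delta$ in \eqref{eq:equivariance}. Along the lift, $u$ is again convex with periodic slope $\pm1$, so $\kappa=\sqrt2h$.

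(iii) Since $\Gamma$ is countable, a diagonal argument gives a pointwise limit $\ell$. It is nonzero by (ii), and the last assertion follows from \eqref{eq:trace-length}.
\end{proof}


\section{Absence of abelian limits}\label{sec:exclusion}

In this section, $\varphi\in Q(X)$ is arbitrary, $\rho=\rho_\varphi$, and $t=1+\|\varphi\|^{1/2}$. The letter $C$ denotes positive constants that may change from line to line. They never depend on $\varphi$ or on the unitary matrices below.


\subsection{Quantitative irreducibility}

It is classical that $\rho$ is irreducible. The following proposition bounds its distance from the triangular representations.

\begin{proposition}\label{prop:irreducible}
For every $U\in\SU(2)$,
\[
\max_{s\in S}\bigl|(U\rho(s)U^{-1})_{12}\bigr|\ge e^{-Ct},\quad
\max_{s\in S}\bigl|(U\rho(s)U^{-1})_{21}\bigr|\ge e^{-Ct}.
\]
\end{proposition}

\begin{proof}
Conjugation by $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ exchanges the two inequalities, so we prove the first. Let $(a_s,b_s)$ be the first row of $U\rho(s)U^{-1}$, and put $\varepsilon=\max_s|b_s|$. Writing $UY=(y,\widetilde y)^T$, we have
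\[
y|s=a_sy+b_s\widetilde y,\quad |y(0)|^2+|y'(0)|^2=1.
\]
By Lemma~\ref{lem:growth}, each row $(a_s,b_s)$ has length between $e^{-C_0t}$ and $e^{C_0t}$ for a constant $C_0$. We may assume that $\varepsilon\le e^{-C_0t}/2$, since otherwise we are done. Then $\bigl|\log|a_s|\bigr|\le Ct$.

The set $S$ is a basis of $H_1(X,\Z)$, so there is a unique real harmonic one-form on $X$ with periods $\log|a_s|$. Let $f$ be its primitive on $\D$ with $f(0)=0$. Then $f\circ s=f+\log|a_s|$. Since $f$ depends linearly on the periods, $|f|\le Ct$ on each compact set. Define
\[
F=\frac{e^{-f}|y|}{\sqrt{1-|z|^2}}.
\]
The identity $1-|s(z)|^2=|ds/dz|\,(1-|z|^2)$ gives
\[
F\circ s=\frac{e^{-f}\,|y+(b_s/a_s)\widetilde y|}{\sqrt{1-|z|^2}}.
\]
Hence, by Lemma~\ref{lem:growth}, the estimate
\begin{equation}\label{eq:almost-invariant}
\max_K|F\circ\gamma-F|\le\varepsilon e^{C(\gamma,K)t}\quad\text{for every compact }K\subset\D
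\end{equation}
holds for $\gamma\in S$. It passes to products and inverses, so it holds for each $\gamma\in\Gamma$.

Fix $r$ such that the translates of $\D_r$ cover $\D$, and define $R\in(r,1)$ by $1-R^2=(1-r^2)/4$. The numerator of $F$ is the modulus of a holomorphic function, so its maximum on $\D_R$ is attained on $|z|=R$. This gives the first inequality in
\[
2\max_{\D_r}F\le\max_{\D_R}F\le\max_{\D_r}F+\varepsilon e^{Ct}.
\]
The second follows from \eqref{eq:almost-invariant}, because finitely many translates of $\D_r$ cover $\D_R$. Thus $F\le\varepsilon e^{Ct}$ on $\D_r$, and so $|y|\le\varepsilon e^{Ct}$ there. Cauchy's estimate now yields $1\le|y(0)|+|y'(0)|\le\varepsilon e^{Ct}$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:exclusion}}

Given $\gamma\in\Gamma$, take a singular value decomposition
\[
\rho(\gamma)=U\diag(\sigma,\sigma^{-1})V,\quad U,V\in\SU(2),\quad \sigma=\|\rho(\gamma)\|.
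\]
For $s,s'\in S$, put $A=V\rho(s)V^{-1}$, $B=U^{-1}\rho(s')U$, and $w=\gamma s\gamma^{-1}s'$. Then
\[
\tr\rho(w)=\sigma^2A_{12}B_{21}+A_{11}B_{11}+A_{22}B_{22}+\sigma^{-2}A_{21}B_{12}.
\]
By Lemma~\ref{lem:growth}, each of the last three terms has modulus at most $e^{Ct}$. By Proposition~\ref{prop:irreducible}, we can choose $s$ and $s'$ so that $|A_{12}B_{21}|\ge e^{-Ct}$. These constants do not depend on $\gamma$. Using \eqref{eq:trace-length}, we obtain
\[
e^{\ell_\varphi(\gamma)}\le\sigma^2\le e^{Ct}\bigl(|\tr\rho(w)|+3e^{Ct}\bigr)\le5e^{2Ct}e^{\ell_\varphi(w)/2}.
\]
Taking logarithms proves \eqref{eq:length-inequality}.

Now let $\Hol_X(\varphi_j)$ converge to a boundary point. Then $t_j=1+\|\varphi_j\|^{1/2}$ tends to infinity, and we may assume that $\varphi_j/t_j^2$ converges to a differential of norm one. By Proposition~\ref{prop:asymptotics}(iii), the boundary point is $[\ell]$, where $\ell\ne0$ is a subsequential limit of $\ell_{\varphi_j}/t_j$. Suppose that $\ell=|c|$ for a homomorphism $c:\Gamma\to\R$. Since $c(\gamma s\gamma^{-1}s')=c(ss')$, dividing \eqref{eq:length-inequality} by $t_j$ and passing to the limit gives
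\[
2|c(\gamma)|\le\max_{s,s'\in S}|c(ss')|+C\quad(\gamma\in\Gamma).
\]
A bounded homomorphism to $\R$ is zero, which contradicts $\ell\ne0$.\qed


\section{Nonuniqueness at nongeneric differentials}\label{sec:nonuniqueness}

Fix a nonzero $q\in Q(X)$ that is not generic. We study the functions $\psi\mapsto L_\psi(\gamma)$ near $q$ in the complex vector space $Q(X)$. Recall that a function is \emph{pluriharmonic} if it is locally the real part of a holomorphic function. Such functions are harmonic and real analytic, and their locally uniform limits are pluriharmonic.


\subsection{A length that is not pluriharmonic}

\begin{lemma}\label{lem:corner}
There is $\gamma\in\Gamma$ such that $L_q(\gamma)>0$ and $\psi\mapsto L_\psi(\gamma)$ is not pluriharmonic on any neighborhood of $q$.
\end{lemma}

\begin{proof}
By (T1), some point $v\in T_{2q}$ has four distinct directions. Joining them in pairs gives two segments with $v$ in their interiors. By (T3), these segments lie in the axes of elements $\alpha,\beta\in\Gamma$. The two axes have no common direction at $v$, so they meet only at $v$. By (T4), $L_q$ is positive on each of
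\[
\alpha,\quad\beta,\quad\alpha\beta,\quad\alpha\beta^{-1}.
\]
We show that one of these four elements has the required property.

Suppose not. Then their lengths are positive and pluriharmonic on a ball $\Omega\subset Q(X)\setminus\{0\}$ centered at $q$. The functions
\[
\Delta_\pm(\psi)=L_\psi(\alpha\beta^{\pm1})-L_\psi(\alpha)-L_\psi(\beta)
\]
are pluriharmonic on $\Omega$ and vanish at $q$. By (T4),
\[
\Delta_+\Delta_-(\Delta_+-\Delta_-)=0\quad\text{on }\Omega.
\]
The three factors are real analytic, so one of them vanishes identically. We apply (T4) again. If one of $\Delta_\pm$ vanishes identically, then the other is nonpositive. If $\Delta_+\equiv\Delta_-$, then both are nonnegative. In every case, the maximum principle at $q$ gives $\Delta_+\equiv\Delta_-\equiv0$.

It follows that the axes of $\alpha$ and $\beta$ in $T_{2\psi}$ meet in exactly one point for every $\psi\in\Omega$. This point has at least four directions, so $\Omega$ contains no generic differential. But generic differentials are dense, a contradiction.
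\end{proof}


\subsection{Prescribing the trace}

\begin{proposition}\label{prop:trace}
Let $\gamma$ be as in Lemma~\ref{lem:corner}, let $0\le\lambda<L_q(\gamma)$, and let $\Omega$ be a neighborhood of $q$. For every sufficiently large $t$, there is $\psi\in\Omega$ with
\[
\tr\rho_{t^2\psi}(\gamma)=2\cosh(\lambda t/2).
\]
In particular, $\ell_{t^2\psi}(\gamma)=\lambda t$.
\end{proposition}

\begin{proof}
By (T2), we may shrink $\Omega$ to a ball in $Q(X)\setminus\{0\}$, centered at $q$, on which $L_\psi(\gamma)>\lambda$. Suppose that the equation has no solution in $\Omega$ along a sequence $t_j\to\infty$. Then the functions
\[
G_j(\psi)=\frac2{t_j}\log\bigl|\tr\rho_{t_j^2\psi}(\gamma)-2\cosh(\lambda t_j/2)\bigr|
\]
are pluriharmonic on $\Omega$. They are uniformly bounded above by Lemma~\ref{lem:growth}.

Let $\psi\in\Omega$ be generic. By Proposition~\ref{prop:asymptotics}(i) and \eqref{eq:trace-length}, the trace has modulus $\exp\bigl(t_jL_\psi(\gamma)/2+o(t_j)\bigr)$. It dominates the hyperbolic cosine, so $G_j(\psi)\to L_\psi(\gamma)$. In particular, $G_j$ is bounded at one point. By Harnack's inequality, it is locally uniformly bounded, and a subsequence converges locally uniformly to a pluriharmonic function. The limit equals $L_\psi(\gamma)$ on the dense set of generic $\psi$, and hence on all of $\Omega$ by (T2). This contradicts the choice of $\gamma$.

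The last assertion holds because a matrix in $\SL_2(\C)$ with the stated trace has eigenvalues $e^{\pm\lambda t/2}$.
\end{proof}


\subsection{Proof of Theorem~\ref{thm:nonunique}}

Take $\gamma$ from Lemma~\ref{lem:corner} and put $H=\ell_{T_q}(\gamma)>0$, so that $L_q(\gamma)=\sqrt2H$. Take $\delta$ and $h$ from Proposition~\ref{prop:asymptotics}(ii). Given $\lambda\in[0,\sqrt2H]$, set $\lambda_j=(1-1/j)\lambda<L_q(\gamma)$. Proposition~\ref{prop:trace} provides $t_j\ge j$ and $\psi_j$ with $\|\psi_j-q\|<1/j$ such that $\varphi_j=t_j^2\psi_j$ satisfies
\[
\ell_{\varphi_j}(\gamma)=\lambda_jt_j.
\]
By Proposition~\ref{prop:asymptotics}(ii) and (iii), a subsequence of $\ell_{\varphi_j}/t_j$ converges pointwise to a function $\ell$ with $\ell(\delta)=\sqrt2h$ and $[\ell]\in\mathcal L_X(q/\|q\|)$. By construction, $\ell(\gamma)=\lambda$. As $\lambda$ varies, the ratio $\lambda/(\sqrt2h)$ covers $[0,H/h]$.\qed

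\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
For generic $q$, apply Proposition~\ref{prop:asymptotics}(i) with $t_j=\|\varphi_j\|^{1/2}$. It shows that $\Hol_X(\varphi_j)\to[\ell_{T_q}]$ for every divergent sequence with direction $q/\|q\|$. For any other $q$, Theorem~\ref{thm:nonunique} gives at least $2^{\aleph_0}$ points in the fiber. There are no more, since $\R^\Gamma$ has cardinality $2^{\aleph_0}$.
\end{proof}

\begin{remark}\label{rem:saddle}
Dumas's Theorem~A \cite{Dum17} maps $T_q$ onto each limiting tree by a \emph{straight} map, one that is isometric on the projection of every flat geodesic segment avoiding the zeros. Our results are consistent with that theorem. A leaf containing exactly two simple zeros has four complementary components. The two at opposite ends of the saddle connection are not joined by any such segment, so straightness does not prevent their directions from being folded together. The local model is the harmonic oscillator $y''+t^2(1-z^2)y=0$, for which $[-1,1]$ is a horizontal saddle connection. When $t$ is an odd positive integer, one solution decays at both ends of the real axis.
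\end{remark}


\end{document}
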